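\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Orb}{\mathsf{O}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\Dih}{\boldsymbol{D}_{\infty}}
\newcommand{\PGL}{\mathrm{PGL}_2(\mathbb{C})}

\title[Algebraic Garnier solutions cut out by lines]{Classification of the algebraic Garnier solutions with infinite monodromy coming from flat connections on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girand and Komyo obtained algebraic solutions of Garnier systems by restricting certain flat connections on $\PP^n$ to generic lines. We determine all the algebraic solutions with infinite irreducible monodromy that arise in this way, in any number of variables, and we give an explicit connection for each of them. The dihedral ones are characterized by a condition on their exponents, and the Zariski dense ones fall into six types. Every such solution already arises in the smallest dimension permitted by a parameter count. We also determine which of the infinite dihedral solutions arise from rational curves on an arbitrary projective manifold.
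\end{abstract}

\maketitle

\section{Introduction}

By a \textit{connection} on a complex projective manifold $X$ we mean a flat operator $\nabla=\dd+A$ with regular singularities, where $A$ is a traceless $2\times2$ matrix of rational $1$-forms. Every flat regular meromorphic connection of rank two is projectively birationally equivalent to one of these. A component of the polar divisor is \textit{essential} if its local monodromy is not $\pm I$. Let $D$ be the union of the essential components. The projective monodromy of $\nabla$ is then a representation
\[
\rho_\nabla\colon\pi_1(X\setminus D)\longrightarrow\PGL .
\]

Komyo \cite{Ko} constructed a family of connections on $\PP^n$ whose restrictions to generic lines give algebraic solutions of the Garnier system in $2n-2$ variables. In this paper we determine which algebraic solutions can be obtained in this manner from some connection on some projective space.

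\subsection{The explicit connections}\label{s:explicit}

Let $\bt=(\theta_1,\dots,\theta_m)\in(\CC\setminus\ZZ)^m$ with $m\ge2$. Up to sign and modulo $\ZZ$, let $\vartheta_1,\dots,\vartheta_p$ be the distinct values among the $\theta_j$, and let $d_1,\dots,d_p$ be their multiplicities. Put $s=\#\{k\mid d_k=1\}$. We consider two conditions.
\begin{itemize}
\item[(A)] $s\le1$.
\item[(B)] $s\le3$, and $\sum_k e_k\vartheta_k\in\ZZ$ for some integers $e_k$ with $e_k\equiv d_k \pmod 2$ and $|e_k|\le|d_k-2|$.
\end{itemize}
Under (A), take a projective space with affine coordinates $x,z_{ki}$, and put $w=\sqrt{x}$ and
\[
F_k=w-1\quad(d_k=1),\qquad F_k=w+\sum_{i=0}^{d_k-2}z_{ki}w^i\quad(d_k\ge2).
\]
Under (B), choose the signs of the $\vartheta_k$ so that $e_k=1$ when $d_k=1$, and put $a_k=(d_k+e_k)/2$ and $b_k=(d_k-e_k)/2$. Take a projective space with affine coordinates $x=u+v$, $y=uv$ and $z_{kij}$, and put $w=u-v$ and
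\[
F_k=u-c_k\quad(d_k=1),\qquad F_k=w+\sum_{i=0}^{a_k-1}\sum_{j=0}^{b_k-1}z_{kij}u^iv^j\quad(d_k\ge2),
\]
where the $c_k$ are distinct constants. In both cases $w$ defines a double cover. We denote its involution by $\iota$ and set
\begin{equation}\label{e:nabla}
\nabla_{\bt}=\dd+\frac12\begin{pmatrix}-\dd w/w& w\,\omega\\ \omega/w&\dd w/w\end{pmatrix},
\qquad \omega=\sum_k\vartheta_k\,\dd\log\frac{F_k}{\iota^*F_k}.
\end{equation}
The entries are $\iota$-invariant, so they are rational forms on the projective space.

The other connections are pull-backs $f^*\nabla_\sigma$. Here $\nabla_\sigma$ is a hypergeometric connection on $\PP^1$ with projective monodromy $\sigma$. The function $f$ and the exponents of $\sigma$ are given in Table \ref{t:dense}, where
\[
g(x,y)=\frac{(x^3+6xy+6)^2}{(x^2+4y)^3}.
\]
An exponent $\alpha$ stands for a local monodromy conjugate to $\zeta\mapsto e^{2\pi i\alpha}\zeta$, or for a parabolic one if $\alpha\in\ZZ$.

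\begin{table}[htb]
\caption{The fourth and fifth columns refer to the points $0,1,\infty$. The last two columns describe the restriction to a generic line.}\label{t:dense}
\footnotesize
\begin{tabular}{c|c|c|c|c|c}
Row&$d$&$f$&Exponents of $\sigma$&Fibers of $f$&Exponents\\\hline
1&4&$x^2+y$&$\alpha,\ \beta,\ 1/2$&$1^2\mid1^2\mid2$&$\alpha,\alpha,\beta,\beta$\\
2&4&$xy^2$&$1/2,\ \alpha,\ 1/3$&$2,1\mid1^3\mid3$&$1/2,\alpha,\alpha,\alpha$\\
3&5&$(x^2+y)^2/x$&$1/2,\ \alpha,\ 1/3$&$2^2\mid1^4\mid3,1$&$1/3,\alpha,\alpha,\alpha,\alpha$\\
4&5&$g(x,y)$&$1/2,\ \alpha,\ 1/3$&$2^3\mid2,1^4\mid3^2$&$2\alpha,\alpha,\alpha,\alpha,\alpha$\\
5&5&$g(x^2+y,x)$&$1/2,\ k/7,\ 1/3$&$2^6\mid7,1^5\mid3^4$&all $k/7$ ($k=1,2,3$)\\
6&6&$(x^2y+z)^2/x^3$&$1/2,\ \alpha,\ 1/3$&$2^3\mid1^6\mid3^2$&all $\alpha$
\end{tabular}
\end{table}

\subsection{Algebraic Garnier solutions}

Let $d\ge4$. A solution of the Garnier system $\mathcal G_{d-3}$ governs an isomonodromic deformation of a Fuchsian system with $d$ poles. We assume throughout that its monodromy is irreducible and that the $d$ poles are essential. The projective monodromy is a tuple $(M_1,\dots,M_d)$ in $\PGL$ with product $1$, up to conjugation. The solution is algebraic if and only if the braid group orbit of this tuple is finite \cite{Co}. We identify solutions that have the same orbit.

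Let $\nabla$ be a connection on $\PP^n$ with $\deg D=d$. We call $\nabla$, or $D$, \textit{complete} if $\ell\mapsto(\ell,\ell\cap D)$ is a dominant map from the Grassmannian of lines to $M_{0,d}/\mathfrak S_d$. In that case the fundamental group of the space of transversal lines has an image of finite index in the mapping class group. Hence every representation of $\pi_1(\PP^n\setminus D)$ restricts on these lines to a finite orbit. We say that the orbit obtained from $\rho_\nabla$ is \textit{cut out by lines on $\PP^n$}. By Zariski's theorem, $\rho_\nabla$ and its restriction to a generic line have the same image.

Let $\Dih\subset\PGL$ consist of the \textit{rotations} $\zeta\mapsto c\zeta$ and the \textit{reflections} $\zeta\mapsto c/\zeta$. An infinite irreducible subgroup of $\PGL$ is Zariski dense or conjugate into $\Dih$. The tuples made of two reflections and of $m=d-2$ rotations with exponents $\pm\theta_1,\dots,\pm\theta_m$ form one finite orbit, which we denote by $\Orb(\bt)$. Every finite orbit with infinite image in $\Dih$ is of this form (Lemma \ref{l:dihedral}).

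\subsection{Main results}

\begin{theo}\label{t:main}
A finite orbit with infinite irreducible monodromy is cut out by lines if and only if it is cut out by one of the connections of Section \ref{s:explicit}. More precisely:
\begin{itemize}
\item[(i)] The orbit $\Orb(\bt)$ is cut out by lines if and only if {\rm(A)} or {\rm(B)} holds, and then $\nabla_{\bt}$ cuts it out. This is also true when its monodromy is finite.
\item[(ii)] The Zariski dense orbits cut out by lines are exactly those given by Table \ref{t:dense} with $\sigma$ Zariski dense. They include all the Zariski dense finite orbits with $d\ge6$.
\end{itemize}
\end{theo}

The solutions of \cite{Ko} have
\[
\bt=(\lambda_1,\ \lambda_0-1,\ \lambda_0+\lambda_1,\ \lambda_2,\lambda_2,\ \dots,\ \lambda_{n-1},\lambda_{n-1}).
\]
They form the case $(d_k)=(1,1,1,2,\dots,2)$ of (B). They are obtained on $\PP^n$ with $d=2n+1$, so that there are just enough lines to dominate $M_{0,d}/\mathfrak S_d$. The least possible dimension is in fact attained for every orbit.

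\begin{theo}\label{t:dim}
Suppose that an orbit with $d$ poles is cut out by lines on some projective space. Then it is cut out by lines on $\PP^n$ if and only if $n\ge\lfloor d/2\rfloor$.
\end{theo}

For fixed $d$ there are infinitely many orbits with finite monodromy other than the $\Orb(\bt)$. Almost none of them occurs.

\begin{theo}\label{t:finite}
For each $d$, only finitely many irreducible orbits with finite monodromy, other than the orbits $\Orb(\bt)$, are cut out by lines.
\end{theo}

We do not list these finitely many orbits, and we do not treat reducible monodromy.

One may try to reach the missing dihedral solutions with other varieties and other curves. Let $\nabla$ be a connection on a projective manifold $X$, and let $(h_t\colon\PP^1\to X)_{t\in T}$ be an irreducible algebraic family of maps. Suppose that $(t,q,q')\mapsto(h_t(q),h_t(q'))$ dominates $X\times X$, as it does for lines. Suppose also that the general $h_t^*\nabla$ has $d$ essential poles, and that these dominate $M_{0,d}/\mathfrak S_d$. We then say that the orbit of $h_t^*\nabla$ is \textit{cut out by rational curves on $X$}.

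\begin{theo}\label{t:curves}
Let $V$ be the $\QQ$-span of $\theta_1,\dots,\theta_m$ in $\CC/\QQ$. The orbit $\Orb(\bt)$ is cut out by rational curves on some projective manifold if and only if $V$ has two bases $(\theta_j)_{j\in I}$ and $(\theta_j)_{j\in J}$ with $\#(I\cap J)\le1$. The manifold can then be taken to be a projective space.
\end{theo}

The idea of descending a split connection from a double cover is due to Girand \cite{G1}, and \cite{Ko} extends his example to $\PP^n$. The closest earlier classification is \cite{G2}. It treats those representations of complements of plane quintics which do not factor through a curve, and finds the cases $(d_k)=(1,1,1)$ of (B) and $(d_k)=(2,1)$ of (A). The finite orbits themselves are known from \cite{Ty,LLL,BM}. For $d\ge5$ the fiber types in Table \ref{t:dense} are those of Diarra \cite{Dia}. Plane curves of the kinds occurring in the table are known from the study of fundamental groups \cite{Za,Ar,De}. The lists of \cite{G2} and \cite{BM} are used only to show that Table \ref{t:dense} is exhaustive for $d\ge5$.

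In Section \ref{s:constr} we show that the connections of Section \ref{s:explicit} are complete, and we prove Theorem \ref{t:dim}. In Section \ref{s:mono} we study the monodromy of an arbitrary complete connection, and we prove Theorems \ref{t:main} and \ref{t:finite}. Theorem \ref{t:curves} is proved in Section \ref{s:curves}.

\section{Construction of complete connections on projective spaces}\label{s:constr}

We first recall the dihedral orbits. We then treat the two kinds of connections in turn, and finally we reduce the dimension.

\subsection{Dihedral orbits}

The next lemma is known (see \cite{Ty,BM}). We include its short proof.

\begin{lemm}\label{l:dihedral}
The set $\Orb(\bt)$ is a single finite orbit. A tuple in $\Dih$ with finite orbit and at least four reflections generates a finite group. Here some of its entries may be trivial.
\end{lemm}

\begin{proof}
The full twist of two adjacent entries conjugates both by their product. For a reflection $M$ followed by a rotation $R$, it gives $(R^{-2}M,R^{-1})$. Thus braids permute and invert the rotations at will. If there are two reflections, move them to the end. The first can be conjugated to $1/\zeta$ by a rotation, and the second is then determined. This proves the first assertion.

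For the second, let $M,M'$ be adjacent reflections in any tuple of the orbit, and let $M''$ be a third reflection of that tuple. The $k$-th power of the full twist of $M,M'$ multiplies the rotation $M'M''$ by $(MM')^{2k}$. So $MM'$ has finite order. Now place a given rotation $R$ just after $M,M'$, and twist $(M',R)$. Then $MR^{-2}M'=R^2MM'$ has finite order too, and hence so has $R$. If all the reflections are placed first, these two kinds of elements generate the subgroup of rotations of the monodromy group. That subgroup is therefore finite.
\end{proof}

For a representation in $\Orb(\bt)$, put the two reflection points at $0,\infty$ and write the other poles as $\xi_1^2,\dots,\xi_m^2$. On the double cover branched at $0,\infty$, with coordinate $\xi$, the representation becomes a character. It is trivial around $0,\infty$, and for a suitable labeling it takes the value $e^{\pm2\pi i\theta_j}$ around $\pm\xi_j$. The $d$ poles have general moduli if and only if $(0,\infty,\xi_1,\dots,\xi_m)$ has general moduli.

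\subsection{The connections $\nabla_{\bt}$}

\begin{prop}\label{p:dihexist}
Under {\rm(A)} or {\rm(B)}, $\nabla_{\bt}$ is a complete connection and cuts out $\Orb(\bt)$.
\end{prop}

\begin{proof}
Put $\Phi=\exp\int\omega$. Substitution in \eqref{e:nabla} shows that
\[
\Phi^{\mp1/2}\begin{pmatrix}w^{1/2}\\ \pm w^{-1/2}\end{pmatrix}
\]
are two independent horizontal sections. They have moderate growth, so $\nabla_{\bt}$ is flat and regular. A loop that changes the sign of $w$ exchanges their directions and acts by a reflection. The other loops act by rotations, through the monodromy of $\Phi$.

The preimage of a generic line is a rational curve $C$ with two ramification points. It suffices to prove two facts. First, $F_k|_C$ has $d_k$ zeros, and all these zeros together with the two ramification points have general moduli. Second, the residues of $\omega|_C$ at the poles of the $F_k$ are integers.

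In case (A), $w$ is a coordinate on $C$ and the $z_{ki}$ are independent general elements of $\langle1,w^2\rangle$. For $d_k\ge2$, the $F_k|_C$ are therefore, up to scalars, independent general polynomials of degree $d_k$. The only points that do not move freely are $0$, $\infty$ and possibly $1$. The form $\omega|_C$ is holomorphic at $\infty$. Both facts follow.

In case (B), the line satisfies $y=ax+b$ with $a,b$ general. So $u$ is a coordinate on $C$, and $\iota$ is the general involution $v=(au+b)/(u-a)$. Its fixed points form a general pair. Let $P$ and $P'$ be the poles of $u$ and $v$, and put $L(i,j)=H^0(C,\mathcal O(iP+jP'))$. The $z_{kij}$ are independent general elements of $\langle1,x\rangle$, and $x$ has polar divisor $P+P'$.

If $d_k\ge2$, then $a_k,b_k\ge1$, and the monomials $u^iv^j$ in the sum defining $F_k$ span $L(a_k-1,b_k-1)$. The multiplication map
\[
\langle1,x\rangle\otimes L(a_k-1,b_k-1)\longrightarrow L(a_k,b_k)
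\]
has kernel isomorphic to $L(a_k-2,b_k-2)$. For $d_k\ge3$ its rank is $2(d_k-1)-(d_k-3)=d_k+1$, so it is onto. For $d_k=2$ we have $L(1,1)=\langle1,x,w\rangle$. In both cases $F_k|_C$ is, up to a scalar, a general element of $L(a_k,b_k)$. Only the $s\le3$ points $c_k$ do not move freely, and this gives the first fact. The residues of $\omega|_C$ at $P$ and $P'$ are $\mp\sum_k(a_k-b_k)\vartheta_k$, which are integers by (B).
\end{proof}

\subsection{Pull-backs of hypergeometric connections}

For a row of Table \ref{t:dense}, let $\mathcal H$ be the variety of all maps $\varphi\colon\PP^1\to\PP^1$ having the indicated fibers over $0,1,\infty$.

\begin{prop}\label{p:denseexist}
Let $\sigma$ be Zariski dense with the exponents of this row. Then $f^*\nabla_\sigma$ is complete, and the orbit that it cuts out contains $\varphi^*\sigma$ for every $\varphi\in\mathcal H$.
\end{prop}

\begin{proof}
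We first check that $f|_\ell\in\mathcal H$ for a generic line $\ell$. This is immediate in rows 1, 2, 3 and 6. For $A=x^2+4y$ and $B=x^3+6xy+6$ we have $B^2-A^3=4\Delta$, where
\[
\Delta(x,y)=3x^2(x-y^2)-16y^3+18xy+9 .
\]
The polynomials $A$ and $B$ are irreducible and coprime. The quartic $\Delta$ is squarefree, since its leading coefficient in $y$ is constant and $\Delta(0,y)$ has simple roots. This settles row 4. With $q=x^2+y$, the substitution $(x,y)\mapsto(q,x)$ is an automorphism of $\CC^2$. It turns $A$ and $B$ into polynomials of degrees $4$ and $6$, and it turns $\Delta$ into the quintic $3q^2y-16x^3+18xq+9$. This settles row 5.

Next we show that $\mathcal H$ is irreducible, that it has $d-3$ parameters modulo changes of coordinate, and that its general member is of the form $f|_\ell$. In rows 1, 2, 3 and 6, a change of coordinate brings $\varphi$ to the form
\[
x^2+b,\qquad x(x+b)^2,\qquad \frac{(x^2+ax+b)^2}{x},\qquad \frac{(x^3+ax^2+bx+c)^2}{x^3},
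\]
respectively, and the assertions follow. In rows 4 and 5, put the multiple point of $\varphi^{-1}(1)$ at $\infty$. Then $\varphi=B_1^2/A_1^3$ with $A_1,B_1$ monic.

In row 4 we have $\deg(B_1^2-A_1^3)=4$. After a translation, $A_1=X^2+c_0$ and $B_1=X^3+c_1X+c_2$. This leaves two parameters modulo scaling. Solve $c_0=4b-4a^2$ and $c_1=6b-12a^2$, and put $x=X-2a$ and $y=ax+b$. Then $A_1=x^2+4y$ and $B_1=x^3+6xy+c$ for a constant $c$. In general $c\ne0$, and a scaling gives $c=6$.

In row 5 we have $\deg(B_1^2-A_1^3)=5$. So $B_1$ is the polynomial part of $A_1^{3/2}$, and $\varphi$ is determined by the quartic $A_1$. Write $A_1=q^2+l$ with $q$ a monic quadratic and $\deg l\le1$. For general $A_1$, an affine change gives $l=4x$. Then $q=x^2+ax+b$, and $\varphi$ is the restriction of $f$ to the line $y=ax+b$. Again there are two parameters.

Since $\mathcal H$ is connected, all the $\varphi^*\sigma$ lie in one orbit. They have $d$ essential poles, with the exponents shown. (In row 4, $\alpha\notin\frac12+\ZZ$ because $\sigma$ is not dihedral.)

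It remains to prove completeness. We have $\dim\mathcal H=d$, so it is enough to show that a holomorphic arc $\varphi_t$ in $\mathcal H$ is constant if its $d$ essential poles are fixed. Consider the rational vector field $\eta=(\partial_t\varphi_t/\partial_x\varphi_t)\,\partial_x$. Near a point $x_0(t)$ over $0$, $1$ or $\infty$, the map is $(x-x_0(t))^k$ times a unit in local coordinates. So $\eta$ is holomorphic there, with value $-x_0'(t)\partial_x$. In particular it vanishes at the $d$ essential poles. Its poles are bounded by the remaining ramification divisor, which has degree $d-3$ in each row by the Riemann--Hurwitz formula. A nonzero vector field on $\PP^1$ has a divisor of degree $2$, and $d-(d-3)>2$. Hence $\eta=0$.
\end{proof}

\subsection{Hyperplane sections}

We describe the variation of line sections by the logarithmic tangent sheaf, as in \cite{PRT}.

\begin{proof}[Proof of Theorem \ref{t:dim}]
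Completeness requires $2n-2\ge d-3$, that is, $n\ge\lfloor d/2\rfloor$. We can increase $n$ by pulling back under a linear projection. So it suffices to show that, if $\nabla$ is complete on $\PP^n$ and $2n\ge d+1$, then its restriction to some hyperplane is complete.

Let $\ell$ be a generic line and put $Z=\ell\cap D$. Write its normal bundle as $\mathcal N=W\otimes\mathcal O_\ell(1)$ with $\dim W=n-1$, and put $\mathcal T=T_{\PP^n}(-\log D)|_\ell$. There is an exact sequence
\[
0\longrightarrow T_\ell(-Z)\longrightarrow\mathcal T\longrightarrow\mathcal N\longrightarrow0 .
\]
Its connecting map $\kappa\colon H^0(\mathcal N)\to H^1(T_\ell(-Z))$ is the differential of the moduli map. So $\kappa$ is onto, and $K=\ker\kappa\cong H^0(\mathcal T)$ has dimension $2n+1-d\ge2$.

The sections in $K$ have no common zero. Indeed, if they all vanished at $q$, the evaluation $H^0(\mathcal T)\to\mathcal T_q$ would have rank at most one, and so $H^0(\mathcal T(-1))\ne0$. This space injects into $H^0(\mathcal N(-1))=W$. Hence $K$ would contain $w_0\otimes H^0(\mathcal O_\ell(1))$ for some $w_0\ne0$, which is a contradiction.

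Each $\phi\in W^*$ induces a map $\phi_K\colon K\to H^0(\mathcal O_\ell(1))$. We claim that one of them is onto. Otherwise they form a linear space of maps of rank at most one. Its nonzero members then have the same kernel or the same image. A common kernel would be zero, contrary to $\dim K\ge2$. A common image would give a common zero of $K$. The claim follows.

Such a $\phi$ defines a hyperplane $H\supset\ell$, and the surjectivity of $\phi_K$ means that $H^0(\mathcal N_{\ell/H})+K=H^0(\mathcal N)$. Thus $\kappa$ is onto on $H^0(\mathcal N_{\ell/H})$, and $D\cap H$ is complete. It is the essential divisor of $\nabla|_H$, and the monodromy on $\ell$ has not changed.
\end{proof}

\section{Monodromy representations of complete connections}\label{s:mono}

In this section $\nabla$ is a complete connection on $\PP^n$. We treat dihedral, Zariski dense and finite monodromy in turn.

\subsection{Dihedral monodromy}

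\begin{prop}\label{p:dihnec}
If $\nabla$ cuts out $\Orb(\bt)$ and $s\ge2$, then {\rm(B)} holds.
\end{prop}

\begin{proof}
The representation $\rho_\nabla$ takes values in $\Dih$. The components of $D$ whose meridians act by reflections form a reduced quadric $Q=0$. Meridians generate the fundamental group, so the loops acting by rotations correspond to the double cover $w^2=Q$. On this cover $\rho_\nabla$ becomes a character $\chi$, which is trivial around the ramification divisor.

Every other component $D'$ of $D$ splits in the cover. Indeed, the linear monodromy on the cover is diagonal. The meridians at the two points above a general point of $D'$ act by $\mathrm{diag}(a,a^{-1})$ and $\mathrm{diag}(a^{-1},a)$, with $a\ne\pm1$. So they are not conjugate on the cover, and the two points lie on different components.

A value $\vartheta_k$ with $d_k=1$ is carried by a hyperplane. So $D$ contains at least two split hyperplanes, and on each of them $Q$ is a square. Restriction to a hyperplane lowers the rank by at most two, so $Q$ has rank $2$ or $3$.

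If $Q=x_0x_1$, a split hyperplane belongs to the pencil spanned by $x_0$ and $x_1$. Then $D$ contains four members of a pencil. They meet every generic line with the same cross-ratio, contrary to completeness.

So $Q=x^2-4y$ in suitable affine coordinates. Write $x=u+v$ and $y=uv$. The split hyperplanes are the tangent hyperplanes of $Q$, and their preimages are $\{u=c\}\cup\{v=c\}$ with $c\in\PP^1$. The function $u$ is a coordinate on the preimage of a generic line. Four split hyperplanes in $D$ would therefore force four of the points $\pm\xi_j$, with distinct indices, to have a constant cross-ratio. Hence there are at most three. In particular $s\le3$. Since $s\ge2$, every value $\vartheta_k$ with $d_k\ge2$ is carried by at least one component of degree $\ge2$.

Now restrict to a general plane, on which the split components stay irreducible by Bertini's theorem. The double cover becomes $\PP^1\times\PP^1$. The preimage of a component $D'$ carrying $\vartheta_k$ is $E+\iota E$, where $E$ is irreducible and $\chi=e^{2\pi i\vartheta_k}$ around $E$. If $E$ has bidegree $(a,b)$, then $\iota E$ has bidegree $(b,a)$ and $a+b=\deg D'$. If $\deg D'\ge2$, then $a,b\ge1$, because an irreducible curve of bidegree $(a,0)$ is a single ruling.

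Let $(a_k,b_k)$ be the sum of the bidegrees of the curves $E$ attached to $\vartheta_k$, and put $e_k=a_k-b_k$. Then $a_k+b_k=d_k$, and $a_k,b_k\ge1$ if $d_k\ge2$. So $e_k\equiv d_k\pmod2$ and $|e_k|\le|d_k-2|$. On a general ruling the product of the local monodromies of $\chi$ is $1$. This says that $\sum_ke_k\vartheta_k\in\ZZ$.
\end{proof}

\subsection{Zariski dense monodromy with four poles}

It was shown by Cousin that a Zariski dense representation of a quartic complement factors through a curve (see \cite[Section 1.1]{G2}). We need the precise pencils.

\begin{prop}\label{p:quartic}
If $d=4$ and $\rho_\nabla$ is Zariski dense, then $\nabla$ cuts out an orbit of row 1 or row 2.
\end{prop}

\begin{proof}
By Theorem \ref{t:dim} we may take $n=2$. Put $U=\PP^2\setminus D$. A Zariski dense subgroup of $\PGL$ has no nontrivial abelian normal subgroup. Therefore:
\begin{itemize}
\item[($*$)] an abelian normal subgroup of $\pi_1(U)$ lies in $\ker\rho_\nabla$, and so it contains no meridian of $D$.
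\end{itemize}
Let $f\colon U\to\PP^1$ be a morphism with general fiber $\CC$ or $\CC^*$. It is a fibration over a Zariski open set, so the fundamental group of the fiber has a cyclic normal image in $\pi_1(U)$. By ($*$), $\rho_\nabla=f^*\sigma$ over that open set, for some representation $\sigma$. If a fiber has a component of multiplicity $k$ in $U$, the order of the corresponding local monodromy of $\sigma$ divides $k$.

Four concurrent lines are not complete. If $D$ had a triple point, the projection from it would have general fiber $\CC^*$, with fundamental group generated by a meridian. This contradicts ($*$). So $D$ has only double points. Moreover $D$ is reducible, since the group of an irreducible quartic is abelian or finite (\cite{Za}, \cite[Chapter 4]{Dim}).

Blow up the singular points other than the nodes until the total transform of $D$ is nodal. Let $C$ be the strict transform of a component, let $\delta$ be its number of nodes, and let $E$ be the rest of the total transform on the resulting surface $S$. By \cite[Proposition 3.27]{No}, the kernel of $\pi_1(S\setminus(C\cup E))\to\pi_1(S\setminus E)$ is abelian if $C^2>2\delta$. So ($*$) gives $C^2\le2\delta$. A contact of order $k\ge2$ with another component lowers the self-intersection by $k$, and an ordinary cusp lowers it by $6$. Four lines are thus excluded, and two cases remain.

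If $D$ contains a cubic, that cubic must be cuspidal and the line must be its inflectional tangent. Then $D=\{x(xy^2-t^3)=0\}$, and we take $f=xy^2/t^3$.

If $D$ contains a smooth conic $Q=0$, the residual conic must cut on it a divisor $2(q+q')$, possibly with $q=q'$. After scaling, $D=\{Q(Q-L^2)=0\}$, where the line $L=0$ cuts $q+q'$. We take $f=Q/L^2$.

In both cases the general fiber of $f$ in $U$ is $\CC$ or $\CC^*$, and the fibers other than those over $0$ and $\infty$ are reduced. So $\sigma$ is defined on $\PP^1\setminus\{0,1,\infty\}$. Its exponents, and the fibers of $f|_\ell$, are those of row 2 and row 1 respectively. We conclude by Proposition \ref{p:denseexist}.
\end{proof}

\subsection{Zariski dense monodromy with at least five poles}

An orbit is of \textit{pull-back type} if it is represented by $\varphi_t^*\sigma$, where $\sigma$ is a fixed representation of a punctured sphere, $\varphi_t\colon\PP^1\to\PP^1$ is an algebraic family of covers, and the essential poles have general moduli. We use two known results.
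\begin{itemize}
\item[(G)] \cite[Theorem A]{G2}. A representation in $\PGL$ of the group of a plane quintic, with infinite irreducible image, is dihedral or factors through a curve. The latter means that on a Zariski open set it equals $f^*\sigma$, for an algebraic map $f$ to a curve.
\item[(BM)] \cite[Theorem C and Section 7.2]{BM}, completing \cite{Ty,LLL}. There is no Zariski dense finite orbit with $d\ge7$ essential poles. Those with $d=6$ form a one-parameter family, which is of pull-back type.
\end{itemize}
The second result is stated there for $\mathrm{SL}_2(\CC)$. It applies here because a tuple in $\PGL$ has finitely many lifts. The next lemma is due to Diarra \cite{Dia}. We prove it in the form that we need.

\begin{lemm}\label{l:diarra}
A Zariski dense orbit of pull-back type with $d\ge5$ is given by one of rows 3--6.
\end{lemm}

\begin{proof}
Let $\sigma$ have $k\ge3$ essential poles, with local monodromies of orders $2\le o_1\le\dots\le o_k\le\infty$. Let $N=\deg\varphi_t$. Over the $i$-th pole, let there be $\delta_i$ essential points and $\nu_i$ other points. Then $\nu_i\le(N-\delta_i)/o_i$ and $\sum\delta_i=d$. The remaining ramification of $\varphi_t$ has degree $d+\sum\nu_i-(k-2)N-2$. This is at least $d-3$, since the critical values determine a cover up to finitely many choices. Thus
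\begin{equation}\label{e:RH}
\sum\nu_i\ge(k-2)N-1 .
\end{equation}
If $k\ge4$, this gives $d\le2$. So $k=3$. Then $o_1\ge3$ would give $d\le3$, and $o_2\ge4$ would give $d\le4$. Since $\sigma$ is Zariski dense, it follows that $o_1=2$, $o_2=3$ and $o_3\ge7$.

Put $N_1=N-2\nu_1\ge\delta_1$ and $N_2=N-3\nu_2\ge\delta_2$. From \eqref{e:RH} and $N\ge\delta_3+7\nu_3$ we get
\[
d+2N_1+N_2+\nu_3\ \le\ 3N_1+2N_2+N-6\nu_3\ \le\ 6 .
\]
So $N_1=0$ and $N_2+\nu_3\le1$. If $N_2=1$, then $4\le\delta_3\le N\le4$, which is row 3. If $N_2=\nu_3=0$, then $N=6$ and $\delta_3\in\{5,6\}$, which are rows 4 and 6. If $\nu_3=1$, then $5+o_3\le N\le12$, which is row 5. Now apply Proposition \ref{p:denseexist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assertion (i) follows from Propositions \ref{p:dihexist} and \ref{p:dihnec}. The orbits of Table \ref{t:dense} are cut out by lines by Proposition \ref{p:denseexist}. Every Zariski dense finite orbit with $d\ge6$ is in the table, by (BM) and Lemma \ref{l:diarra}.

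Suppose that a Zariski dense orbit with $d\le5$ is cut out by lines. If $d=4$, Proposition \ref{p:quartic} applies. If $d=5$, we may take $n=2$ by Theorem \ref{t:dim}. Then $\rho_\nabla=f^*\sigma$ by (G), and the target of $f$ is rational. The restrictions $f|_\ell$ show that the orbit is of pull-back type, so Lemma \ref{l:diarra} applies. This proves (ii).

Finally, the number of reflections in a dihedral tuple is even. So by Lemma \ref{l:dihedral}, assertions (i) and (ii) cover all finite orbits with infinite irreducible monodromy.
\end{proof}

\subsection{Finite monodromy}

\begin{proof}[Proof of Theorem \ref{t:finite}]
For fixed $d$ there are finitely many tetrahedral, octahedral and icosahedral orbits. So we need only consider tuples in $\Dih$ with at least four reflections. By Theorem \ref{t:dim} we may fix $n=\lfloor d/2\rfloor$. The pairs $(\PP^n\setminus D,\ \ell\setminus D)$ with $\deg D=d$ form a semialgebraic family, and hence fall into finitely many homeomorphism types \cite{Ha}. We may therefore fix a complete $D$.

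Put $\Gamma=\pi_1(\PP^n\setminus D)$. Fix also one of the finitely many characters $\epsilon\colon\Gamma\to\{\pm1\}$ that are nontrivial around at least four points of $\ell\cap D$, and an element $\gamma_0$ with $\epsilon(\gamma_0)=-1$. Consider the homomorphisms $\Gamma\to\Dih$ of the form
\[
\gamma\longmapsto\bigl(\zeta\mapsto c(\gamma)\zeta^{\epsilon(\gamma)}\bigr),\qquad c(\gamma_0)=1 .
\]
Up to conjugation they include all those with sign character $\epsilon$, and they form a complex algebraic variety. Since $D$ is complete, each of them restricts on $\ell$ to a finite orbit. By Lemma \ref{l:dihedral} its image is finite, so all the $c(\gamma)$ are roots of unity. The variety is thus countable, and hence finite.
\end{proof}

\section{Algebraic Garnier solutions cut out by rational curves}\label{s:curves}

We reduce Theorem \ref{t:curves} to a question about curves in a torus, which we answer first.

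\subsection{Curves through two points of a torus}

Let $a=(a_{ij})$ be an integer $r\times m$ matrix of rank $r$, with columns $a_j$. Put
\[
\phi_j(\xi)=\frac{\xi_j-\xi}{\xi_j+\xi},\qquad
G(\xi)=\Bigl(\prod_{j=1}^m\phi_j(\xi)^{a_{ij}}\Bigr)_{1\le i\le r}\in(\CC^*)^r .
\]

\begin{lemm}\label{l:torus}
The map $\Psi\colon(\xi,\xi',\xi_1,\dots,\xi_m)\mapsto(G(\xi),G(\xi'))$ dominates $(\CC^*)^{2r}$ if and only if $\QQ^r$ has bases $(a_j)_{j\in I}$ and $(a_j)_{j\in J}$ with $\#(I\cap J)\le1$.
\end{lemm}

\begin{proof}
Put $c_j=2\xi\xi_j/(\xi_j^2-\xi^2)$, and define $c_j'$ in the same way with $\xi'$. In logarithmic coordinates, the image of $\dd\Psi$ is spanned by
\[
C_j=(c_ja_j,\ c_j'a_j)\quad(1\le j\le m),\qquad C_0=\Bigl(\sum_jc_ja_j,\ 0\Bigr).
\]
The derivative in $\xi'$ is not needed, because $\Psi$ is invariant under scaling. By Laplace expansion, every maximal minor of these vectors is a sum of terms
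\[
\pm\det(a_I)\det(a_J)\prod_{j\in I}c_j\prod_{j\in J}c_j',\qquad \#(I\cap J)\le1,
\]
with distinct pairs $(I,J)$. This proves necessity.

Conversely, the term of a given pair $(I,J)$ occurs in the minor formed by the $C_j$ with $j\in I\cup J$, together with $C_0$ if $I\cap J\neq\emptyset$. For general $\xi,\xi'$, the functions $1,c_j,c_j',c_jc_j'$ of $\xi_j$ are linearly independent, as their parities and poles show. So distinct terms cannot cancel.
\end{proof}

\subsection{Dihedral solutions on projective manifolds}

\begin{proof}[Proof of Theorem \ref{t:curves}]
Put $r=\dim V$. Suppose first that the two bases exist. Write $\theta_j=\sum_{i=0}^ra_{ij}\lambda_i$ with $a_{ij}\in\ZZ$, where $\lambda_0=1/N$ for a positive integer $N$, and $\lambda_1,\dots,\lambda_r$ give a basis of $V$. On the torus with coordinates $g_0,\dots,g_r$, let $\iota$ be the inversion, and put
\[
w_i=\frac{1-g_i}{1+g_i},\qquad w=w_0,\qquad\omega=\sum_{i=0}^r\lambda_i\frac{\dd g_i}{g_i}.
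\]
The quotient by $\iota$ is birational to $\PP^{r+1}$, with affine coordinates $w_0^2$ and $w_i/w_0$. The matrix in \eqref{e:nabla} defines a connection on it. Take two more parameters $\xi_{m+1},\xi_{m+2}$ and consider the curves
\[
(g_1,\dots,g_r)=G(\xi),\qquad g_0=(\phi_{m+1}\phi_{m+2})^N\prod_{j=1}^m\phi_j^{a_{0j}} .
\]
Since $\phi_j(-\xi)=\phi_j(\xi)^{-1}$, they descend to rational curves in $\PP^{r+1}$ with coordinate $\xi^2$. Along them $\omega$ has residues $\pm\theta_j$ at $\pm\xi_j$ for $j\le m$, and integer residues elsewhere. So the monodromy is in $\Orb(\bt)$, with general poles. The two extra parameters give $(g_0(\xi),g_0(\xi'))$ a general value. By Lemma \ref{l:torus}, the curves join two general points.

Conversely, suppose that $(X,\nabla,h_t)$ cuts out $\Orb(\bt)$. We may assume $r\ge1$, and that $T$ is smooth. Let $U$ be the complement of the polar divisor, and shrink $T$ so that $h^{-1}(U)\to T$ is a fibration. The fundamental group of the fiber is normal in $\pi_1(h^{-1}(U))$, and its monodromy is Zariski dense in $\Dih$. The group $\Dih$ is the normalizer of the group of rotations, so the monodromy of $h^{-1}(U)$ lies in $\Dih$. Since $h$ is dominant, this monodromy group has finite index in the image of $\rho_\nabla$. The rotations therefore form the identity component of the Zariski closure of that image, and $\rho_\nabla$ takes values in $\Dih$.

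Let $\tilde U\to U$ be the double cover on which $\rho_\nabla$ becomes a character $\chi$, with $\iota^*\chi=\chi^{-1}$. After a finite base change, the maps $h_t$ lift to rational maps from the $\xi$-line to $\tilde U$. For dimension reasons the lifts join two general points. A smooth compactification of $\tilde U$ is thus rationally connected, and has first Betti number zero. Hence every class in $H^1(\tilde U,\QQ)$ is a rational multiple of $\frac1{2\pi i}\dd\log g$ for some unit $g$ on $\tilde U$.

Compose $\frac1{2\pi i}\log\chi$ with a $\QQ$-linear projection $\CC/\QQ\to V$. In a suitable basis of $V$, the coordinates of the resulting class are given by units $g_1,\dots,g_r$, and $\theta_j$ has coordinates $a_j\in\ZZ^r$. The class is anti-invariant, so we can scale the $g_i$ to have $g_i\,\iota^*g_i=1$. On a lifted curve, $g_i$ has order $\pm a_{ij}$ at $\pm\xi_j$ and order zero elsewhere. So it equals $\pm\prod_j\phi_j^{a_{ij}}$ there.

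The poles have general moduli, so the $\phi_j(\xi)$ take independent values. Hence $(g_1,\dots,g_r)\colon\tilde U\to(\CC^*)^r$ is dominant. The lifted curves join two general points of $\tilde U$, so $\Psi$ is dominant too. Lemma \ref{l:torus} gives the two bases.
\end{proof}

\end{document}
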